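# The Poisson algebra of the four-holed sphere from a three-term recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekhov and Mazzocco proved that the constant Poisson bracket on the shear coordinates of a sphere with four holes or orbifold points induces the Jacobian bracket of the $D_4$ cubic on geodesic functions. We give a short, self-contained proof. Two of the three generators are consecutive terms of a sequence that satisfies a linear recurrence whose coefficient is the third generator. The bracket relation is read off from this recurrence. The same argument gives the quantum relations.

## 1. Introduction

The main theorem of Chekhov and Mazzocco [CM, Theorem 2.1] describes the Poisson algebra of geodesic functions on the four-holed sphere. Its substance is the identity
$$\{u,v\}=uv-2w-\omega_{13}$$
between three five-term Laurent polynomials $u,v,w$ in exponentiated shear coordinates.

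**Known proofs.** I know of two routes to this identity.

1. *Expansion.* The proof in [CM] is a "brute force computation", which is not displayed. Done directly, it compares 25 brackets of monomials with 25 products. Hikami [H, §4] obtains the relations from seven-term Laurent polynomials attached to another triangulation.
2. *Topology.* A second argument in [CM, §2.1] combines Goldman's intersection formula [G1] with the skein relation. This last step is short, but it rests on the general theorem that the shear bracket induces Goldman's bracket; see [CF], and [CS] for orbifolds. The quantum analogue combines the skein algebra presentation of [BP] with the quantum trace of [BW].

Terwilliger [T] verifies a related realisation of the quantum relations in $U_q(\mathfrak{sl}_2)$, coefficient by coefficient.

**What is new.** We observe that
$$w=t\,x_2+G_3x_1+t^{-1}x_0,\qquad v=t\,x_3+G_3x_2+t^{-1}x_1 .$$
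Here $t$ and $G_3$ are Casimirs, and $(x_n)$ is a sequence on which multiplication by $u$ and bracketing with $u$ act by shifts. The identity then follows by linearity. No product or bracket of two geodesic functions is expanded, and no topological theorem is used. I have not found this observation or the resulting proof in the literature.

Section 3 is the complete proof. Its only outside input beyond elementary algebra and geometry is the Cayley–Hamilton theorem. Section 4 and the appendix are complements and are not needed for it.

**Borrowed ideas.** The sequence $(x_n)$ obeys a generalized exchange relation in the sense of Chekhov and Shapiro [CS]. Linearising such relations is familiar from the Kronecker cluster algebra [SZ]. For $G_1=G_2$, the quantum linearisation is in Bai, Chen, Ding and Xu [BCDX, §3]. Paul and Ramis [PR, §3.4] use cluster sequences on the Painlevé V cubic. The argument for generation goes back to Vogt and Fricke (see [G2]), and the facts about Jacobian brackets are standard (see [EG]). We prove everything we need from these sources.

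## 2. The theorem

The fat graph of [CM] has a central vertex with three edges, carrying shear coordinates $Y_1,Y_2,Y_3$. The $i$-th edge ends in a loop with coordinate $P_i$. Each pair of cyclically consecutive edges at a vertex contributes $1$ to the bracket. The contributions at the loops cancel, so the $P_i$ are central and $\{Y_i,Y_{i+1}\}=1$, with indices modulo 3.

Put
$$R=\begin{pmatrix}1&1\\-1&0\end{pmatrix},\qquad L=\begin{pmatrix}0&1\\-1&-1\end{pmatrix},\qquad X_Z=\begin{pmatrix}0&-e^{Z/2}\\e^{-Z/2}&0\end{pmatrix}.$$
With $y_i=Y_i+P_i/2$ and $G_i=e^{P_i/2}+e^{-P_i/2}$, a trip around the $i$-th hole has matrix
$$B_i=X_{Y_i}RX_{P_i}RX_{Y_i}=\begin{pmatrix}0&-e^{y_i}\\e^{-y_i}&-G_i\end{pmatrix}.$$
An orbifold point gives a matrix of the same form, with $y_i=Y_i$ and $G_i$ twice a cosine. We treat all cases at once by letting the $G_i$ be arbitrary central parameters, with $\{y_i,y_{i+1}\}=1$.

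The group generators are
$$\gamma_1=B_1,\qquad \gamma_2=-RB_2L,\qquad \gamma_3=-LB_3R .$$
Geodesic functions are, up to sign, the traces of words in the $\gamma_i^{\pm1}$. Set
$$u=-\operatorname{tr}\gamma_1\gamma_2,\quad v=-\operatorname{tr}\gamma_2\gamma_3,\quad w=-\operatorname{tr}\gamma_3\gamma_1,\quad G_\infty=-\operatorname{tr}\gamma_1\gamma_2\gamma_3 .$$
Thus $u,v,w$ are the functions $G_{1,2},G_{2,3},G_{1,3}$ of [CM]. Each belongs to the simple closed curve that runs around two of the three loops in succession. Finally, let $\omega_{ij}=G_iG_j+G_kG_\infty$ for $\{i,j,k\}=\{1,2,3\}$.

**Theorem** (Chekhov–Mazzocco).

**(a)** *The elements $G_1,G_2,G_3,G_\infty$ are central, and*
$$
\begin{aligned}
\{u,v\}&=uv-2w-\omega_{13},\\
\{v,w\}&=vw-2u-\omega_{12},\\
\{w,u\}&=wu-2v-\omega_{23}.
\end{aligned}\tag{1}
$$

**(b)** *The algebra of geodesic functions is generated by $u,v,w$ over $\mathbb C[G_1,G_2,G_3,G_\infty]$.*

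**(c)** *For independent variables $u,v,w$ and arbitrary complex constants $\omega_{ij}$, the formulas (1) define a Poisson bracket on $\mathbb C[u,v,w]$. Its centre is generated by*
$$\mathcal C=u^2+v^2+w^2-uvw+\omega_{12}u+\omega_{23}v+\omega_{13}w .$$

## 3. Proof

### The traces

Write $a,b,c$ for $e^{y_1},e^{y_2},e^{y_3}$. The product $t=abc$ is central. Since $L=-R^{-1}$ and $R^3=-1$, we have $\gamma_i=R^{i-1}B_iR^{1-i}$. Hence the cyclic shift of indices, which preserves the bracket, sends $u\mapsto v\mapsto w\mapsto u$. Moreover,
$$RB_i=\begin{pmatrix}e^{-y_i}&-e^{y_i}-G_i\\0&e^{y_i}\end{pmatrix},\qquad LB_1=\begin{pmatrix}a^{-1}&-G_1\\-a^{-1}&a+G_1\end{pmatrix}.$$
So $G_\infty=\operatorname{tr}(RB_1\,RB_2\,RB_3)=t+t^{-1}$ is central. From $u=\operatorname{tr}(LB_1\,RB_2)$ and cyclic symmetry we get
$$
\begin{aligned}
u&=(b+G_2+b^{-1})/a+(a+G_1)b,\\
v&=(c+G_3+c^{-1})/b+(b+G_2)c,\\
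w&=(a+G_1+a^{-1})/c+(c+G_3)a.
\end{aligned}\tag{2}
$$

### Proof of (a)

Let $g_n=G_1$ for odd $n$ and $g_n=G_2$ for even $n$. Define rational functions $x_n$ by
$$x_1=a,\qquad x_2=b^{-1},\qquad x_{n-1}x_{n+1}=x_n^2+g_nx_n+1. \tag{3}$$
None of them is zero, since all are positive when $a,b,G_1,G_2$ are positive.

**Lemma.** *For every $n$,*
$$x_{n+1}+x_{n-1}=ux_n-g_{n+1},\qquad x_{n+1}-x_{n-1}=\{u,x_n\}. \tag{4}$$

*Proof.* Put $u_n=(x_{n-1}+x_{n+1}+g_{n+1})/x_n$. By (3), both $u_n$ and $u_{n+1}$ equal
$$\frac{x_n^2+x_{n+1}^2+g_nx_n+g_{n+1}x_{n+1}+1}{x_nx_{n+1}}.$$
For $n=1$ this is $u$, by (2). So $u_n=u$ for all $n$, which is the first identity.

By (3), $x_n$ Poisson commutes with $x_{n-1}x_{n+1}$. Hence $\{x_n,x_{n+1}\}/(x_nx_{n+1})$ is independent of $n$, and its value at $n=1$ is $-1$. Therefore
$$\{u,x_n\}=\{u_n,x_n\}=\frac{\{x_{n-1},x_n\}+\{x_{n+1},x_n\}}{x_n}=x_{n+1}-x_{n-1}.\qquad\square$$

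Now set
$$z_n=t\,x_{n+1}+G_3x_n+t^{-1}x_{n-1}.$$
Substituting $c=t/(ab)$ in (2) gives
$$
\begin{aligned}
w&=t\,b^{-1}+G_3\,a+t^{-1}(a^2+G_1a+1)\,b=z_1,\\
v&=t\,(b^{-2}+G_2b^{-1}+1)/a+G_3\,b^{-1}+t^{-1}a=z_2.
\end{aligned}\tag{5}
$$
Add the identities (4) for $n=3,2,1$ with the central weights $t,G_3,t^{-1}$. Since $tG_2+G_3G_1+t^{-1}G_2=\omega_{13}$, the result is
$$z_3+w=uv-\omega_{13},\qquad z_3-w=\{u,v\}.$$
Subtracting gives the first relation in (1). The other two follow by cyclic symmetry. $\square$

### Proof of (b)

Let $\mathcal A$ be the algebra generated by $u,v,w,G_1,G_2,G_3,G_\infty$. We have $\operatorname{tr}\gamma_i=-G_i$ and $\det\gamma_i=1$. The Cayley–Hamilton identity and its polarisation give
$$\gamma_i^{-1}=-\gamma_i-G_i,\qquad \gamma_i^2=-G_i\gamma_i-1,$$
$$\gamma_j\gamma_i=-\gamma_i\gamma_j-G_i\gamma_j-G_j\gamma_i+\operatorname{tr}(\gamma_i\gamma_j)-G_iG_j .$$
The first rule removes inverses. The other two remove squares and reorder letters, at the cost of shorter words. So every word is an $\mathcal A$-linear combination of the eight words $\gamma_1^{e_1}\gamma_2^{e_2}\gamma_3^{e_3}$ with $e_i\in\{0,1\}$. The traces of these eight words lie in $\mathcal A$. $\square$

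### Proof of (c)

The skew biderivation defined by (1) is
$$\{f,g\}=-\nabla\mathcal C\cdot(\nabla f\times\nabla g),$$
so $\mathcal C$ is central. The Jacobi identity need only be checked on $u,v,w$. With subscripts denoting partial derivatives,
$$\{u,\{v,w\}\}=\mathcal C_w\mathcal C_{uv}-\mathcal C_v\mathcal C_{uw},$$
and the cyclic sum of this expression vanishes.

To see that $\mathcal C$ generates the centre, note first that $\mathcal C-\kappa$ is irreducible for every constant $\kappa$. Otherwise it would equal $(w-\alpha)(w-\beta)$ with $\alpha,\beta\in\mathbb C[u,v]$, where $\alpha+\beta$ has leading form $uv$ and $\alpha\beta$ has leading form $u^2+v^2$. Then one of $\alpha,\beta$ has degree 2 and the other is constant. This would make the two forms proportional, which they are not.

If $f$ is central, then $\nabla f\times\nabla\mathcal C=0$. So $f$ is constant on the smooth locus of the irreducible surface $\mathcal C=0$, which is connected and dense. Thus $f=\kappa+\mathcal Cf_1$ with $\kappa$ constant and $f_1$ central of smaller degree. Induction gives $f\in\mathbb C[\mathcal C]$. $\square$

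This completes the proof of the theorem.

## 4. Complements

In this section $G_1,G_2,G_3\in\mathbb C$ and $t\in\mathbb C^*$ are fixed.

### 4.1. The quantum relations

Let $[y_j,y_{j+1}]=i\pi\hbar$ and $s=e^{-i\pi\hbar/2}$. As in [CM, §3], quantise (2) by reading each monomial $a^kb^lc^m$ as $e^{ky_1+ly_2+my_3}$. We claim that
$$s\,uv-s^{-1}vu=(s^2-s^{-2})\,w+(s-s^{-1})\,\omega_{13}, \tag{6}$$
together with its cyclic shifts. These are the relations of [CM, §3] with $q^{-1/2}=s$. With this commutator, the parameter must be $q=e^{i\pi\hbar}$ rather than the printed $e^{-i\pi\hbar}$.

If $s^2=1$, both sides of (6) vanish. Otherwise, work in the skew field of fractions of the quantum torus and replace (3) by
$$x_1=e^{y_1},\qquad x_2=e^{-y_2},\qquad x_{n-1}x_{n+1}=s^2x_n^2+sg_nx_n+1 .$$
Since $x_n$ commutes with the right side, induction gives $x_nx_{n+1}=s^2x_{n+1}x_n$. In particular $x_n$ is never a scalar, so the right side is never zero and the recursion is well defined.

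The identity $e^{ky_1}e^{ly_2}=s^{-kl}e^{ky_1+ly_2}$ shows that $x_0$ and $x_3$ are the quantisations of their classical expressions. As $t$ is central, we still have $w=z_1$ and $v=z_2$. Put
$$u_n=(sx_{n-1}+s^{-1}x_{n+1}+g_{n+1})\,x_n^{-1}=x_n^{-1}(s^{-1}x_{n-1}+sx_{n+1}+g_{n+1}).$$
The same identity gives $u_1=u$, and the recurrence gives
$$x_nu_nx_{n+1}=sx_n^2+sx_{n+1}^2+g_nx_n+g_{n+1}x_{n+1}+s^{-1}=x_nu_{n+1}x_{n+1}.$$
So $u_n=u$ for all $n$. Summing with weights $t,G_3,t^{-1}$ as before yields
$$uv=sw+s^{-1}z_3+\omega_{13},\qquad vu=s^{-1}w+sz_3+\omega_{13}.$$
Eliminating $z_3$ proves (6), and cyclic symmetry gives the other two relations.

### 4.2. Fricke's relation

Return to the commutative case. The functions $u,v,w$ live on the symplectic torus $T=(\mathbb C^*)^2$ with coordinates $x_1,x_2$. The bracket $\{u,v\}$ is not zero, because $uv$ has a double pole along $x_1=0$ and $w$ has no pole there. Since $\mathcal C(u,v,w)$ commutes with both $u$ and $v$, it is constant on $T$.

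To find the constant, choose $\rho$ with $\rho+\rho^{-1}=-G_2$. Put $x_2=\rho$, so that $x_3=0$, and let $x_1\to0$. By (4) and (5),
$$u\to G_1/\rho,\qquad v\to G_3\rho,\qquad w\to w_0:=t\rho+(t\rho)^{-1}.$$
Hence
$$\mathcal C=G_1^2(\rho^{-2}+G_2\rho^{-1})+G_3^2(\rho^2+G_2\rho)+G_1G_3G_\infty(\rho+\rho^{-1})+w_0(w_0+G_2G_\infty).$$
As $w_0+G_2G_\infty=-(t/\rho+\rho/t)$, this is Fricke's relation
$$\mathcal C=4-G_1^2-G_2^2-G_3^2-G_\infty^2-G_1G_2G_3G_\infty . \tag{7}$$

### 4.3. Flat coordinates on the cubic

Let $S$ be the irreducible cubic surface (7), and let $\mu=(u,v,w):T\to S$. Eliminating $x_0$ and $x_3$ from (5) by means of (4) gives
$$\begin{pmatrix}v+tG_1\\ w+t^{-1}G_2\end{pmatrix}=\begin{pmatrix}t^{-1}-t&tu+G_3\\ t^{-1}u+G_3&t-t^{-1}\end{pmatrix}\begin{pmatrix}x_1\\x_2\end{pmatrix}. \tag{8}$$
The determinant is a polynomial of degree two in $u$, so it does not vanish identically on $T$. Therefore $\mu$ is a birational Poisson map, and the shear coordinates are flat coordinates on a dense open subset of $S$.

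The introduction and §4 of [CM] also call this map surjective. That statement is not part of their Theorem 2.1, and it needs correcting. Identify $T$ with the dense open subset $x_1x_2\ne0$ of the surface
$$ux_1x_2=x_1^2+x_2^2+G_1x_1+G_2x_2+1 .$$
Formula (8) extends $\mu$ to a map from this whole surface to $S$. Take the point $(x_1,x_2,u)=(0,\rho,\lambda)$, where the matrix in (8) is invertible at $u=\lambda$. Its image lies in $S$ but not in $\mu(T)$, because (8) forces $x_1=0$ for every preimage.

## Appendix. The bracket on monodromy data

A separate result, [CM, Theorem 5.2], says that the Korotkin–Samtleben bracket on $M_1,M_2,M_3\in SL_2(\mathbb C)$ also gives (1), with $M_i$ in place of $\gamma_i$. For completeness, here is a condensed form of that computation. No novelty is claimed.

Write $M'=M\otimes1$ and $M''=1\otimes M$, and let $\Omega$ be the flip. The bracket is
$$2\{M_i',M_i''\}=M_i''\Omega M_i'-M_i'\Omega M_i'',$$
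$$2\{M_i',M_j''\}=M_i'\Omega M_j''+M_j''\Omega M_i'-\Omega M_i'M_j''-M_j''M_i'\Omega\qquad(i<j).$$
Suppose $df=\sum_i\operatorname{tr}(F_i\,dM_i)$. The partial trace identity $\operatorname{tr}_1(F'\Omega)=F$ gives
$$2\{f,M_j\}=[M_j^2,F_j]+\sum_i\operatorname{sgn}(j-i)\,[M_j,[M_i,F_i]].$$
For $f=\operatorname{tr}M_kM_{k+1}$ with $k=1,2$, this says that $\{f,M_j\}=[M_j,M_kM_{k+1}]$ for $j=k,k+1$, and that $\{f,M_j\}=0$ for the remaining $j$. Hence, for each cyclic shift $(A,B,C)$ of $(M_1,M_2,M_3)$,
$$\{\operatorname{tr}AB,\operatorname{tr}BC\}=\operatorname{tr}ABCB-\operatorname{tr}AB^2C .$$
By Cayley–Hamilton,
$$\operatorname{tr}ABCB=\operatorname{tr}AB\operatorname{tr}BC-\operatorname{tr}A\operatorname{tr}C+\operatorname{tr}AC,$$
$$\operatorname{tr}AB^2C=\operatorname{tr}B\operatorname{tr}ABC-\operatorname{tr}AC .$$
Subtracting gives (1).
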